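\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
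\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\title[Stable bundles on the plane over the integers]{Existence of stable vector bundles on the projective plane over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bv$ be the Chern character of a slope stable vector bundle on $\PP^2_{\CC}$. When the rank and first Chern class are coprime, or when the slope is an integer, we construct a vector bundle on $\PP^2_{\ZZ}$ of Chern character $\bv$ that is slope stable on every geometric fiber. In particular, the Dr\'ezet--Le Potier classification holds over $\ZZ$, and hence over every field, in every prime rank. For any other rank and first Chern class, we show that every second Chern class occurring over $\CC$ also occurs over $\ZZ$, with the possible exception of the ten smallest.
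\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bv$ be a Chern character on $\PP^2$ of rank $r \geq 2$, slope $\mu$, and discriminant $\Delta$. Dr\'ezet and Le Potier \cite{DLP} define an explicit function $\delta$ and prove that there is a slope stable bundle of Chern character $\bv$ over $\CC$ if and only if $\Delta \geq \delta(\mu)$ or $\bv$ is exceptional. We call such characters \textit{admissible}. We study two arithmetic versions of the existence problem: (1) which admissible characters occur over $\ZZ$, and (2) which occur over a given finite field.

\subsection{Existence over the integers}

\begin{mydef}
Let $R$ be a ring. A Chern character $\bv$ is \textit{realized over $R$} if there is a vector bundle on $\PP^2_R$ whose geometric fibers are all slope stable of Chern character $\bv$.
\end{mydef}

A character realized over $\ZZ$ is realized over every ring. Vector bundles on $\PP^1_{\ZZ}$ have been studied by Hanna \cite{Hanna} and Smirnov \cite{Smirnov}, and they appear in the work of Bernasconi, Martin, and Patakfalvi on smooth surfaces over $\ZZ$ \cite{BMP}. For the plane, standard arguments give two weaker statements. First, the moduli space is unirational over $\QQ$, so an admissible character is realized over $\ZZ[1/N]$ for some $N$ depending on $\bv$. Second, the moduli space of semistable sheaves is projective over $\ZZ$ (\cite{Maruyama, Langer}). Thus a stable bundle over $\QQ$ has a semistable reduction at every prime, but the reduction can fail to be stable or locally free. We know of no earlier classification that controls all primes. Our main result is the following.

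\begin{theorem}[Existence, Theorems \ref{coprime}, \ref{integer slope}, and \ref{general}]
\label{main}
Let $\bv$ be an admissible Chern character of rank $r \geq 2$, and let $r_0 = r/\gcd(r,c_1)$ be the denominator of its slope. Then $\bv$ is realized over $\ZZ$ in each of the following cases.
\begin{enumerate}
\item[(1)] The integers $r$ and $c_1$ are coprime.
\item[(2)] The slope $\mu$ is an integer.
\item[(3)] We have $r(\Delta - \delta(\mu)) \geq 1 + 18/r_0$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) settle both problems whenever $\gcd(r,c_1)$ is $1$ or $r$, and in particular in every prime rank. When $1 < \gcd(r,c_1) < r$, we fall short of a full classification by a bounded amount. Increasing $c_2$ by one increases $r\Delta$ by one. Thus, for fixed $r$ and $c_1$, part (3) leaves undecided at most the ten smallest admissible values of $c_2$, and at most the two smallest if $r_0 \geq 18$. We do not know whether any admissible character fails to be realized over $\ZZ$.

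Over $\CC$, one can start with a bundle of minimal discriminant, raise $c_2$ by elementary modifications at points, and deform the result to a bundle. The last step is not available over $\ZZ$ or $\FF_2$. In case (1), a sheaf of minimal discriminant is locally free at every prime, so properness is enough for that character. We show that every larger discriminant is attained by an extension of two bundles whose slopes are the Farey parents of $\mu$. Extensions of this kind were used by Yoshioka on K3 surfaces \cite{YoshiokaK3} and by Coskun and Huizenga on $\PP^2$ for large discriminant or small rank \cite{CH}. The point here is that they miss at most one value of $c_2$. In case (2), we write down a monad with integer coefficients.

\subsection{Finite fields and a local-global principle}

Semistable sheaves on rational surfaces over finite fields have been counted in order to compute Betti numbers (\cite{YoshiokaBetti, Mozgovoy}). The resulting formulas involve cancellation, and they do not directly show that a stable locally free sheaf exists over a small field. We prove case (3) over every finite field by bounding the proportion of extensions that are not stable (Theorem \ref{finite fields}). The bound is uniform in the rank because the cohomology rings of the moduli spaces have a bounded number of generators in each degree (\cite{ES, Markman}). We then pass to $\ZZ$ with the following result.

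\begin{theorem}[Theorem \ref{local-global}]
Let $\bv$ be a Chern character with $r \geq 3$ and $\Delta > \delta(\mu)$. If $\bv$ is realized over $\FF_p$ for every prime $p$, then $\bv$ is realized over $\ZZ$.
\end{theorem}

\subsection{Outline}
Section \ref{prelims} collects the facts we need about the function $\delta$ and about moduli spaces over $\ZZ$. In Section \ref{extensions}, we study extensions and prove Theorem \ref{main} (1). Section \ref{monads} treats integer slopes. The count over finite fields is carried out in Section \ref{counting}. In Section \ref{existence}, we prove the local-global principle and deduce Theorem \ref{main} (3).

\section{Preliminaries}
\label{prelims}

We fix notation and recall the classification over $\CC$. General references are \cite{HL} and \cite{LP}.

\subsection*{Conventions}
Sheaves are coherent, and stability always refers to the slope. A torsion-free sheaf over a field $k$ is \textit{$k$-stable} if every nonzero subsheaf of smaller rank defined over $k$ has smaller slope. It is \textit{stable} if it is $\bar{k}$-stable. Semistability does not depend on the field, and it implies stability when the rank and degree are coprime. We often use that a saturated subsheaf of a vector bundle on a smooth surface is locally free.

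\subsection{Numerical invariants}

A \textit{character} $\bv$ is a class in $K(\PP^2)$ of positive rank. It is determined by the integers $r$, $c_1$, and $c_2$. We say $\bv$ is \textit{coprime} if $\gcd(r,c_1) = 1$, and we set
\[
\mu(\bv) = \frac{c_1}{r}, \qquad \Delta(\bv) = \frac{\mu^2}{2} - \frac{\ch_2}{r} = \frac{1}{r}\left(c_2 - \frac{r-1}{2r}c_1^2\right).
\]
With $P(x) = (x+1)(x+2)/2$, the Riemann--Roch formula is
\[
\chi(\bv,\bw) = r(\bv)r(\bw)\big(P(\mu(\bw)-\mu(\bv)) - \Delta(\bv) - \Delta(\bw)\big).
\]
Note that $P(0) = 1$ and that $P(-x) < 1$ for $0 < x < 3$.

\subsection{The Dr\'ezet--Le Potier classification}

A character is \textit{admissible} if it is the character of a stable sheaf on $\PP^2_{\CC}$. A rigid stable bundle is called \textit{exceptional}. It is determined by its slope $\alpha$, and we denote it by $\cE_\alpha$. Its rank $r_\alpha$ is the denominator of $\alpha$, its discriminant is $\Delta_\alpha = \frac{1}{2}(1 - r_\alpha^{-2})$, and $\chi(\cE_\alpha,\cE_\alpha) = 1$. Let $x_\alpha$ be the smaller root of $x^2 - 3x + r_\alpha^{-2}$, and define
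\[
\delta(\mu) = \sup_{|\mu - \alpha| < 3} \big(P(-|\mu-\alpha|) - \Delta_\alpha\big),
\]
where $\alpha$ runs over exceptional slopes. The function $\delta$ is even and has period $1$.

\begin{theorem}[{\cite{DLP, Drezet}, see also \cite[Section 2]{CHW}}]
\label{DLP theorem}
A character is admissible if and only if it is exceptional or $\Delta \geq \delta(\mu)$. For every $\mu \in \QQ$, there is an exceptional slope $\alpha$ with $|\mu - \alpha| < x_\alpha$, and for this slope
\[
\delta(\mu) = P(-|\mu-\alpha|) - \Delta_\alpha.
\]
In particular, $\frac{1}{2} < \delta(\mu) \leq 1$. \qed
\end{theorem}

\begin{mydef}
The \textit{excess} of $\bv$ is $\eps(\bv) = r(\Delta - \delta(\mu))$. A coprime character is \textit{minimal} if it is admissible and has the smallest $c_2$ among admissible characters with the same $r$ and $c_1$.
\end{mydef}

The excess is additive on characters of the same slope, and it increases by one when $c_2$ does. Since $\delta > \frac{1}{2}$, we have
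\begin{equation}
\label{self pairing}
-\chi(\bv,\bv) = r^2(2\Delta - 1) > 2r\,\eps(\bv).
\end{equation}

\begin{lemma}
\label{numerics}
Let $\mu \in \QQ$ have denominator $r_0$.
\begin{enumerate}
\item[(a)] If $\mu' \in \QQ$ and $|\mu - \mu'| \leq 1$, then $\delta(\mu') \leq \delta(\mu) + \frac{3}{2}|\mu - \mu'|$.
\item[(b)] There is a positive integer $n \leq r_0$ such that $n\,\eps(\bv) \in \ZZ$ for all $\bv$ of slope $\mu$.
\item[(c)] An exceptional character has $\Delta = 1 - \delta(\mu)$ and $\eps = -1/r$.
\item[(d)] A minimal character satisfies $-1/r \leq \eps \leq 1 - 1/r$. Every character with the same $r$ and $c_1$ and larger $c_2$ has $\eps \geq 0$, so it is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\alpha$ compute $\delta(\mu')$ as in Theorem \ref{DLP theorem}. Then $|\mu - \alpha| < 3$, and $|P'| \leq \frac{3}{2}$ on $[-3,0]$.

For (b), let $\alpha$ compute $\delta(\mu)$ and take $n = r_\alpha$. Then $n\,\eps(\bv)$ equals $-\chi(\bv,\cE_\alpha)$ or $-\chi(\cE_\alpha,\bv)$. If $\mu = \alpha$, then $n = r_0$. Otherwise $(r_0r_\alpha)^{-1} \leq |\mu-\alpha| < x_\alpha < r_\alpha^{-2}$, so $n < r_0$.

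Part (c) follows from $\delta(\alpha) = 1 - \Delta_\alpha$. A minimal character is either exceptional or has $0 \leq \eps < 1$, so (d) follows from (b) and (c).
\end{proof}

\subsection{Moduli spaces}
\label{moduli}

Let $X$ be $\PP^2_{\ZZ}$ or its blowup along a $\ZZ$-point, with a polarization $H$. Gieseker semistable sheaves of a fixed Chern character $\bw$ have a moduli space that is projective over $\ZZ$ (\cite{Maruyama, Langer}). Let $M(\bw)$ be the open subscheme of stable sheaves, and let $M^\circ(\bw) \subset M(\bw)$ be the open subscheme of stable bundles. If $\gcd(r, c_1.H) = 1$, then $M(\bw)$ is projective.

The stack of stable sheaves is a $\mathbb{G}_m$-gerbe over $M(\bw)$. Suppose $R$ is $\ZZ$, $\ZZ_p$, or a finite field. Then $R$ has trivial Brauer and Picard groups, so the $R$-points of $M(\bw)$ are the isomorphism classes of flat families of stable sheaves over $R$. In particular, a character $\bv$ on $\PP^2$ is realized over $R$ if and only if $M^\circ(\bv)(R) \neq \emptyset$.

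Since $K_X.H < 0$, a stable sheaf $\cE$ has $\Ext^2(\cE,\cE) = 0$. Hence $M(\bw)$ is smooth over $\ZZ$ of relative dimension $1 - \chi(\bw,\bw)$.

\begin{lemma}
\label{any field}
Let $\cE$ be a semistable sheaf on $\PP^2$ over any field. Then $\Delta(\cE) \geq 1 - \delta(\mu(\cE))$. If the character of $\cE$ is minimal, then $\cE$ is locally free.
\end{lemma}

\begin{proof}
By smoothness over $\ZZ$, a stable sheaf over any field has admissible character. The inequality follows by applying this and Lemma \ref{numerics} (c) to the stable factors of $\cE$ over the algebraic closure. If the character is minimal, then $\cE^{**}$ is stable, and $c_2(\cE) - c_2(\cE^{**})$ is the length of $\cE^{**}/\cE$. Thus $\cE = \cE^{**}$.
\end{proof}

\subsection{Prioritary sheaves and complete families}
\label{families}

A torsion-free sheaf $\cE$ on $\PP^2$ is \textit{prioritary} if $\Ext^2(\cE,\cE(-1)) = 0$. Stable sheaves are prioritary. Over $\CC$, the stack of prioritary sheaves of a given character is irreducible by a theorem of Hirschowitz and Laszlo \cite{HirschowitzLaszlo}. We recall the standard family given by Gaeta-type resolutions (see \cite{DM}).

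Let $\bv$ be admissible of rank $r \geq 2$. We have $\chi(\bv(j)) \leq 0$ when $-2 \leq \mu + j \leq -1$, and $\chi(\bv(j)) > 0$ for $j \gg 0$. After a twist, we may assume $\chi(\bv) > 0 \geq \chi(\bv(-1))$. Then $\bv = a[\cO] + b[\cO(-1)] - c[\cO(-2)]$ with $a = \chi(\bv)$ and $c = -\chi(\bv(-1))$. Set
\[
\cA = \cO(-2)^{\oplus c} \oplus \cO(-1)^{\oplus \max(-b,0)}, \qquad \cB = \cO(-1)^{\oplus \max(b,0)} \oplus \cO^{\oplus a}.
\]
Let $V$ be the affine space $\Hom(\cA,\cB)$ over $\ZZ$. Let $V_0 \subset V$ be the open subscheme of maps that are injective at every point of $\PP^2$, and let $U \subset V_0$ be the open subscheme where the cokernel is stable.

\begin{prop}
\label{Gaeta}
Over $\CC$, the complement of $V_0$ in $V$ has codimension at least $r-1$. The cokernels form a complete family of prioritary bundles over $V_0$, and $U$ is nonempty.
\end{prop}

\begin{proof}
The bundle $\cA^* \otimes \cB$ is globally generated, so failure of injectivity at a given point has codimension $r+1$. This gives the first statement.

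Line bundles on $\PP^2$ have no $H^1$. The groups $\Ext^2(\cA,\cA(-1))$, $\Ext^2(\cB,\cB(-1))$, and $\Ext^2(\cB,\cA)$ vanish, since they only involve line bundles of degree at least $-2$. For a cokernel $\cE$, it follows that $\Ext^1(\cA,\cE(-1))$, $\Ext^2(\cB,\cE(-1))$, and $\Ext^1(\cB,\cE)$ vanish. Thus $\cE$ is prioritary, and the Kodaira--Spencer map
\[
\Hom(\cA,\cB) \to \Hom(\cA,\cE) \to \Ext^1(\cE,\cE)
\]
is surjective. The image of $V_0$ in the stack of prioritary sheaves is therefore open, and it meets the stable locus by irreducibility.
\end{proof}

\section{Extensions and the coprime case}
\label{extensions}

In this section, we fix a slope $\mu = d_0/r_0$ in lowest terms with $r_0 \geq 2$. We build bundles of slope $\mu$ from bundles of nearby slopes. The \textit{relative degree} of a character or a sheaf is
\[
\deg \bw = r_0c_1(\bw) - d_0r(\bw) = r_0\,r(\bw)(\mu(\bw) - \mu).
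\]
A character of relative degree $\pm 1$ is coprime, and its slope differs from $\mu$ by $1/(r_0r(\bw)) \leq \frac{1}{2}$. If $\cS$ and $\cT$ are stable sheaves of relative degrees $-1$ and $1$, then stability and Serre duality give
\begin{equation}
\label{vanishing}
\Hom(\cT,\cS) = \Ext^2(\cT,\cS) = 0.
\end{equation}

\begin{lemma}
\label{sum}
Suppose $\bv = \bs + \bt$, where $\deg \bs = -1$ and $\deg \bt = 1$.
\begin{enumerate}
\item[(a)] We have $\eps(\bv) < \eps(\bs) + \eps(\bt) + 3/r_0$.
\item[(b)] If $\bs$ and $\bt$ are admissible and $\eps(\bv) \geq 0$, then $\chi(\bt,\bs) < 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Additivity of $\ch_2$ and convexity of $x^2$ give $r(\bv)\Delta(\bv) < r(\bs)\Delta(\bs) + r(\bt)\Delta(\bt)$. Lemma \ref{numerics} (a) gives
\[
r(\bs)\delta(\mu(\bs)) + r(\bt)\delta(\mu(\bt)) \leq r(\bv)\delta(\mu) + \frac{3}{r_0}.
\]
This proves (a).

If neither $\bs$ nor $\bt$ is exceptional, then $\Delta(\bs) + \Delta(\bt) > 1$, and (b) follows from Riemann--Roch. If $\bs$ is exceptional, then $\chi(\bv,\bs) \leq 0$ by the definition of $\delta$, so $\chi(\bt,\bs) = \chi(\bv,\bs) - 1 < 0$. If $\bt$ is exceptional, then in the same way $\chi(\bt,\bs) = \chi(\bt,\bv) - 1 < 0$.
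\end{proof}

\begin{mydef}
A stable bundle $\cS$ of relative degree $-1$ is \textit{tight} if, over the algebraic closure, it has no subsheaf of smaller rank and relative degree $-1$.
\end{mydef}

The ranks of any two sheaves of relative degree $-1$ are congruent modulo $r_0$. Thus $\cS$ is always tight when $r(\cS) < r_0$.

\begin{lemma}
\label{extension lemma}
Over any field, let $\cS$ be a tight bundle and let $\cT$ be a stable bundle of relative degree $1$. Let
\[
0 \to \cS \to \cE \to \cT \to 0
\]
be an extension with class $\xi \neq 0$. Then $\cE$ is semistable. Suppose $\cF \subset \cE$ is a saturated subsheaf of slope $\mu$ with $0 < r(\cF) < r(\cE)$. Then $\cF$ injects into $\cT$, the quotient $\cT/\cF$ is a stable sheaf, and $\xi$ lies in the image of $\Ext^1(\cT/\cF,\cS)$.
\end{lemma}

\begin{proof}
Let $\cF \subset \cE$ be saturated with $0 < r(\cF) < r(\cE)$ and $\deg \cF \geq 0$. Put $\cF' = \cF \cap \cS$, and let $\cF''$ be the image of $\cF$ in $\cT$. We have $\deg \cF'' \leq r(\cF'')/r(\cT) \leq 1$, and $\deg \cF'' = 1$ only if $\cT/\cF''$ has finite length.

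If $\cF' \neq 0$, then $\deg \cF' \leq -1$, which forces $\deg \cF' = -1$ and $\deg \cF'' = 1$. Since $\cS$ is tight, this gives $r(\cF) = r(\cE)$, a contradiction. Hence $\cF$ injects into $\cT$. The extension splits over $\cF$, so $\xi$ comes from $\Ext^1(\cT/\cF,\cS)$. This group vanishes if $\cT/\cF$ has finite length, because $\cS$ is locally free. Therefore $\deg \cF = 0$, and $\cE$ is semistable.

The saturation of $\cF$ in $\cT$ has relative degree at most $1 < r_0$, so it has the same $c_1$ as $\cF$. Since $\cF$ is locally free, it equals its saturation. Thus $\cT/\cF$ is torsion-free of relative degree $1$. Any nonzero torsion-free quotient of $\cT/\cF$ is a quotient of $\cT$, so it has relative degree at least $1$. It follows that $\cT/\cF$ is semistable, and it is stable because it is coprime.
\end{proof}

\begin{prop}
\label{minimal}
Every minimal character $\bv$ is realized over $\ZZ$.
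\end{prop}

\begin{proof}
In rank one, take a line bundle. Otherwise, the scheme $U_{\QQ}$ of Proposition \ref{Gaeta} is a nonempty open subset of an affine space, so $M(\bv)$ has a $\QQ$-point. It extends to a $\ZZ$-point because $M(\bv)$ is projective. Every fiber of the corresponding family is locally free by Lemma \ref{any field}.
\end{proof}

\begin{theorem}
\label{coprime}
Every coprime admissible character $\bv$ of rank $r \geq 2$ is realized over $\ZZ$.
\end{theorem}

\begin{proof}
We use induction on $r$. If $r = 2$, we may assume $c_1 = -1$, and then $n = c_2 \geq 1$. Let $\ell$ be a line with coordinates $x,y$. The kernel of $(x^n,y^n) : \cO^{\oplus 2} \to \cO_\ell(n)$ is a bundle of character $\bv$. It has no sections over any field, so its fibers are stable.

Let $r \geq 3$, so that $r_0 = r$. Let $\bv_0$ be the minimal character with the same $r$ and $c_1$ as $\bv$. By Proposition \ref{minimal}, we may assume $c_2(\bv) \geq c_2(\bv_0) + 1$. Choose $0 < r' < r$ with $d_0r' \equiv 1 \pmod{r}$, and put $r'' = r - r'$. Let $\bs$ and $\bt$ be the minimal characters of ranks $r'$ and $r''$ and relative degrees $-1$ and $1$. Since $1/r' + 1/r'' \geq 4/r$, Lemmas \ref{sum} (a) and \ref{numerics} (d) give
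\[
\eps(\bs + \bt) < 2 - \frac{1}{r'} - \frac{1}{r''} + \frac{3}{r} \leq 2 - \frac{1}{r} \leq \eps(\bv_0) + 2.
\]
Thus $c_2(\bs+\bt) \leq c_2(\bv_0) + 1 \leq c_2(\bv)$. At least one of $\bs$ and $\bt$ has rank at least $2$. By increasing its second Chern class, we arrange that $\bv = \bs + \bt$ with both summands admissible.

By induction and Proposition \ref{minimal}, the characters $\bs$ and $\bt$ are realized by bundles $\cS$ and $\cT$ on $\PP^2_{\ZZ}$. By (\ref{vanishing}), the group $\Ext^1(\cT,\cS)$ is free of rank $-\chi(\bt,\bs)$, and its formation commutes with base change. The rank is positive by Lemma \ref{sum} (b). A primitive element defines a bundle that is a nonsplit extension on every geometric fiber. The fibers of $\cS$ are tight, so these extensions are semistable by Lemma \ref{extension lemma}. They are stable because $\bv$ is coprime.
\end{proof}

\section{Integer slopes}
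\label{monads}

Since $\delta(0) = 1$, a character with $r \geq 2$ and $c_1 = 0$ is admissible if and only if $c_2 \geq r$. We realize these characters using the monads of Barth and Donaldson (\cite{Barth, Donaldson}). We choose the matrices so that the curve of jumping lines is irreducible in every characteristic.

\begin{construction}
\label{monad}
Let $n \geq r \geq 2$, let $e_{i,j}$ be the $n \times n$ matrix units, and put $\beta_i = \max(r-1-i,0)$. Define
\[
B_1 = \sum_{i=1}^{n-1} e_{i+1,i}, \qquad B_2 = e_{1,n} + \sum_{i=1}^{n-1} \beta_i\, e_{i+1,i}.
\]
The commutator is $[B_1,B_2] = e_{2,n} - e_{1,n-1} + \sum_{i=1}^{r-2} e_{i+2,i}$. It has $r$ nonzero entries, all equal to $\pm 1$, in distinct rows and columns. Hence $[B_1,B_2] + IJ = 0$ for some split injection $I : \ZZ^r \to \ZZ^n$ and split surjection $J : \ZZ^n \to \ZZ^r$. On $\PP^2_{\ZZ}$ with coordinates $x,y,z$, consider
\[
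\cO(-1)^{\oplus n} \xrightarrow{\ a\ } \cO^{\oplus (2n+r)} \xrightarrow{\ b\ } \cO(1)^{\oplus n},
\]
where
\[
a = \begin{pmatrix} zB_1 - x \\ zB_2 - y \\ zJ \end{pmatrix}, \qquad
b = \begin{pmatrix} y - zB_2 & zB_1 - x & zI \end{pmatrix}.
\]
\end{construction}

\begin{theorem}
\label{integer slope}
Every admissible character of rank $r \geq 2$ and integer slope is realized over $\ZZ$.
\end{theorem}

\begin{proof}
We may assume $c_1 = 0$ and $c_2 = n \geq r$. It is enough to show that, over any algebraically closed field, Construction \ref{monad} gives a monad with stable cohomology.

For points $p = (x,y,z)$ and $p' = (x',y',z')$, we compute
\[
b(p)a(p') = \lambda_0 + \lambda_1B_1 + \lambda_2B_2, \qquad (\lambda_0,\lambda_1,\lambda_2) = (xy'-yx',\ yz'-zy',\ zx'-xz').
\]
In particular, $ba = 0$. The $\lambda_i$ are coordinates of the line through $p$ and $p'$, and
\[
\det\big(b(p)a(p')\big) = \lambda_0^n + (-1)^{n-1}\lambda_2\prod_{i=1}^{n-1}(\lambda_1 + \beta_i\lambda_2).
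\]
This form is irreducible by Eisenstein's criterion at $\lambda_2$. Let $\Gamma$ be the curve it defines in the dual plane. Since $n \geq 2$, every point of $\PP^2$ lies on a line not belonging to $\Gamma$. Thus $a$ is injective and $b$ is surjective at every point. The cohomology $\cE$ is a bundle of rank $r$ with $c_1 = 0$ and $c_2 = n$. Since $I$ is injective and $J$ is surjective, no nonzero constant vector is killed by $b$ or by the transpose of $a$. Hence $H^0(\cE) = H^0(\cE^*) = 0$.

Let $\ell$ be the line through $p$ and $p'$. Then $H^0(\cE|_\ell) = \ker b(p) \cap \ker b(p')$, and a section vanishes at $p'$ exactly when it lies in the image of $a(p')$. Thus $H^0(\cE|_\ell(-1)) \neq 0$ if and only if $\ell \in \Gamma$. In particular, $\cE$ is trivial on a general line, so it is semistable.

Suppose $\cF \subset \cE$ is saturated of slope $0$ with $0 < r(\cF) < r$, and put $\cG = \cE/\cF$. The bundles $\cF$ and $\cG^*$ are semistable of slope $0$ and have no sections. Their Euler characteristics are therefore nonpositive. This gives $c_2(\cF) \geq r(\cF)$ and $c_2(\cG) \geq c_2(\cG^*) \geq r(\cG)$, so $0 < c_2(\cF) < n$. The equation of a line $\ell$ induces a map
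\[
H^1(\cF(-2)) \to H^1(\cF(-1))
\]
between spaces of dimension $c_2(\cF)$, with kernel $H^0(\cF|_\ell(-1)) \subset H^0(\cE|_\ell(-1))$. Its determinant is a form of degree $c_2(\cF)$ on the dual plane whose zero locus lies in $\Gamma$. This is impossible, because $\Gamma$ is integral of degree $n$.
\end{proof}

\section{Counting over finite fields}
\label{counting}

Throughout this section, $k = \FF_q$. Our goal is the following.

\begin{theorem}
\label{finite fields}
Let $\bv$ be a character of rank $r$ whose slope has denominator $r_0$, where $1 < r_0 < r$. If $\eps(\bv) \geq 1 + 18/r_0$, then $\bv$ is realized over $k$.
\end{theorem}

\subsection{Uniform bounds}

Set $\kappa = \prod_{i \geq 1}(1 - 2^{-i})^{-1}$. Then $\kappa < 3.47$, so $\kappa^3 < 42$ and $\frac{4}{3}\kappa^7 < 2^{13}$.

\begin{lemma}
\label{point count}
Let $(X,H)$ be as in Section \ref{moduli}. Put $e = 3$ if $X = \PP^2$ and $e = 4$ if $X$ is the blowup. If $\gcd(r(\bw), c_1(\bw).H) = 1$ and $M(\bw)$ is nonempty, then
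\[
q^{1-\chi(\bw,\bw)} \leq \# M(\bw)(k) \leq \kappa^e q^{1-\chi(\bw,\bw)}.
\]
\end{lemma}

\begin{proof}
The scheme $M = M(\bw)$ is smooth and projective over $\ZZ$, and by coprimality it carries a universal sheaf. By \cite[Theorem 1]{Markman}, which for $\PP^2$ is due to \cite{ES}, the cohomology ring of $M(\CC)$ is generated by the Chern classes of the $e$ K\"unneth factors of the universal sheaf in $K$-theory. So there are $e$ generators in each positive even degree and no odd cohomology. The series $\sum b_{2i}t^i$ of Betti numbers is therefore bounded termwise by $\prod_{i \geq 1}(1-t^i)^{-e}$.

The group $K(X)$ has a basis of line bundles, and its Euler form is unimodular. Hence the K\"unneth factors are integer combinations of direct images of twists of the universal sheaf, and they are defined over $\ZZ$. By smooth and proper base change, the $\ell$-adic cohomology of $M_{\bar{k}}$ is spanned by algebraic classes defined over $k$. The trace formula and Poincar\'e duality give
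\[
\# M(k) = q^{1-\chi(\bw,\bw)}\sum_i b_{2i}\,q^{-i},
\]
and both bounds follow.
\end{proof}

We also need an upper bound for characters that are not coprime. We make them coprime by an elementary transformation along the exceptional curve of a blowup. This correspondence is described in \cite[Lemma 6]{Walter}, and its effect on the discriminant is computed in \cite[Section 4]{LZ}.

\begin{lemma}
\label{mass}
Let $\bff$ be a character on $\PP^2$ of rank $n \geq 2$. Then
\[
\sum_{\cF} \frac{1}{|\Aut \cF|} \leq \frac{4}{3}\kappa^4 q^{-\chi(\bff,\bff)},
\]
where $\cF$ runs over the isomorphism classes of $k$-stable bundles of character $\bff$.
\end{lemma}

\begin{proof}
It is enough to bound the sum over a finite set of bundles. Let $\pi : X \to \PP^2$ be the blowup at a coordinate point $o$, with exceptional curve $E$ and line class $L$. For a nonzero linear form $\lambda$ on the fiber of $\cF$ at $o$, define $\cF_\lambda$ by
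\[
0 \to \cF_\lambda \to \pi^*\cF \xrightarrow{\ \lambda\ } \cO_E \to 0.
\]
The sheaf $\pi_*\cF_\lambda$ is the kernel of $\lambda : \cF \to \cO_o$, and its double dual is $\cF$. So $\cF_\lambda$ determines the pair $(\cF,\lambda)$ up to isomorphism. Since $\End \cF$ is a division ring, $\Aut \cF$ acts freely on the nonzero forms $\lambda$. Thus each $\cF$ produces $(q^n - 1)/|\Aut \cF|$ isomorphism classes of bundles on $X$.

Let $H = NL - E = (N-2)L + (2L - E)$. A nonzero subsheaf of $\cF_\lambda$ of smaller rank has $L$-slope at most $\mu(\bff) - n^{-2}$, and its $(2L-E)$-slope is bounded above. Hence all the bundles $\cF_\lambda$ are $H$-semistable for large $N$. Take $N$ divisible by $n$. Then $c_1(\cF_\lambda).H = Nc_1(\bff) - 1$ is coprime to $n$, so the $\cF_\lambda$ are stable.

We have $\chi(\pi^*\cF,\cO_E) = n$, $\chi(\cO_E,\pi^*\cF) = 0$, and $\chi(\cO_E,\cO_E) = 1$. Thus $1 - \chi(\cF_\lambda,\cF_\lambda) = n - \chi(\bff,\bff)$. Lemma \ref{point count} now gives
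\[
\sum_{\cF}\frac{q^n - 1}{|\Aut \cF|} \leq \kappa^4 q^{\,n - \chi(\bff,\bff)},
\]
and $q^n/(q^n-1) \leq \frac{4}{3}$.
\end{proof}

\subsection{Counting extensions}

We use the relative degree with respect to $\mu = \mu(\bv)$. Twisting and dualizing $\bv$ affect neither the hypothesis nor the conclusion of Theorem \ref{finite fields}.

\begin{lemma}
\label{decomposition}
Let $\bv$ be as in Theorem \ref{finite fields}. After possibly twisting or dualizing, we can write $\bv = \bs + \bt$, where $\bs$ is the character of a tight bundle $\cS$ over $k$ and $\bt$ is minimal of relative degree $1$.
\end{lemma}

\begin{proof}
Suppose we have chosen $r(\bs) < r$ and $c_1(\bs)$ with $\deg \bs = -1$. Requiring $\bt = \bv - \bs$ to be minimal determines $c_2(\bs)$, and Lemmas \ref{sum} (a) and \ref{numerics} (d) give
\[
\eps(\bs) > \eps(\bv) - 1 - \frac{3}{r_0} \geq \frac{15}{r_0}.
\]
If $r_0 \geq 3$, choose $0 < r(\bs) < r_0$. Dualizing $\bv$ replaces this rank by $r_0 - r(\bs)$, so we may assume $r(\bs) \geq 2$. Then Theorem \ref{coprime} provides $\cS$.

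If $r_0 = 2$, we may assume $\mu = \frac{1}{2}$. Since $r \geq 4$, we can take $r(\bs) = 3$ and $c_1(\bs) = 1$. Put $n = c_2(\bs) + 3$. Then $n \geq 8$, because $c_2(\bs) > \eps(\bs)$. Identify a smooth conic with $\PP^1$, with coordinates $u,w$, and define $\cS$ by
\[
0 \to \cS \to \cO(1)^{\oplus 3} \xrightarrow{(u^{n-2},\ u^{n-5}w^3,\ w^{n-2})} \cO_{\PP^1}(n) \to 0.
\]
This bundle has $c_1 = 1$ and $\chi = 8 - n$, so its character is $\bs$. The surjection is injective on global sections, so $H^0(\cS) = 0$. The dual $\cS^*$ is an extension of $\cO_{\PP^1}(4-n)$ by $\cO(-1)^{\oplus 3}$, so $H^0(\cS^*) = 0$. Thus subsheaves of $\cS_{\bar{k}}$ of rank one have $c_1 \leq -1$, and those of rank two have $c_1 \leq 0$. Hence $\cS$ is stable and tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite fields}]
Fix $\cS$ and $\bt$ as in Lemma \ref{decomposition}. Write $\eps = \eps(\bv)$ and $y = -\chi(\bv,\bv)$. The hypothesis and (\ref{self pairing}) give
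\[
r_0\eps \geq 20, \qquad y > 2r\eps \geq 80.
\]
Choose a sheaf $\cT$ for each point of $M(\bt)(k)$. These sheaves are locally free by Lemma \ref{any field}. Consider all pairs $(\cT,\xi)$ with $0 \neq \xi \in \Ext^1(\cT,\cS)$. By Lemma \ref{extension lemma}, each pair defines a semistable bundle $\cE$ of character $\bv$. Put $Q = q^{1-\chi(\bt,\bv)}$. By Lemmas \ref{point count} and \ref{sum} (b), the number of pairs is at least
\[
q^{1-\chi(\bt,\bt)}\big(q^{-\chi(\bt,\bs)} - 1\big) \geq Q/2.
\]
We show that $\cE$ fails to be stable for fewer than $Q/2$ pairs.

\medskip
\noindent\textbf{Step 1) Pairs for which $\cE$ is not $k$-stable.}
In this case $\cE$ has a proper saturated $k$-stable subsheaf $\cF$ of slope $\mu$. Fix its character $\bff$, and put $\bg = \bv - \bff$ and $\bt' = \bt - \bff$. By Lemma \ref{extension lemma}, the bundle $\cF$ is a subsheaf of $\cT$ with stable quotient $\cT'$. Moreover, given $\cF \subset \cT$, there are at most $|\Ext^1(\cT',\cS)| = q^{-\chi(\bt',\bs)}$ choices of $\xi$.

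For fixed $\cF$ and $\cT'$, let $h_{\cT}$ be the number of subsheaves of $\cT$ isomorphic to $\cF$ with quotient isomorphic to $\cT'$. Counting short exact sequences, weighted by their automorphisms, gives
\[
\sum_{\cT} \frac{h_{\cT}}{|\Aut \cT|} \leq \frac{|\Ext^1(\cT',\cF)|}{|\Hom(\cT',\cF)|\,|\Aut \cF|\,|\Aut \cT'|}.
\]
Here $\Aut \cT = \Aut \cT' = k^*$, and $\Ext^2(\cT',\cF) = 0$ by Serre duality. Thus $\sum h_{\cT} \leq q^{-\chi(\bt',\bff)}/|\Aut \cF|$. We sum over $\cT'$ and $\cF$ using Lemmas \ref{point count} and \ref{mass}. The number of pairs that arise from $\bff$ is at most
\begin{equation}
\label{step one}
\tfrac{4}{3}\kappa^7\, q^{\,1 - \chi(\bt',\bt') - \chi(\bff,\bff) - \chi(\bt',\bff) - \chi(\bt',\bs)} < 2^{13}q^{\chi(\bff,\bg)}Q.
\end{equation}

\medskip
\noindent\textbf{Step 2) Summing over $\bff$.}
The characters $\bff$ and $\bg$ that occur belong to semistable sheaves of slope $\mu$. They satisfy $\eps(\bff) + \eps(\bg) = \eps$. We claim that
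\begin{equation}
\label{codimension}
-\chi(\bff,\bg) = r(\bff)r(\bg)\big(\Delta(\bff) + \Delta(\bg) - 1\big) \geq \min\{r(\bff),r(\bg)\}\,\eps.
\end{equation}
The middle term is at least $r(\bg)\eps(\bff) + r(\bff)\eps(\bg)$, which proves the claim if both excesses are nonnegative. Suppose $\eps(\bg) < 0$. Then $\eps(\bff) > \eps$, and $\Delta(\bg) \geq 1 - \delta(\mu)$ by Lemma \ref{any field}. So the middle term is at least $r(\bg)\eps(\bff) > r(\bg)\eps$. The case $\eps(\bff) < 0$ is symmetric.

First suppose $r(\bff) \neq r(\bg)$, and write the smaller rank as $jr_0$. Each $j \geq 1$ allows at most two values of $r(\bff)$. Increasing $c_2(\bff)$ by one changes $-\chi(\bff,\bg)$ by $r(\bg) - r(\bff) \neq 0$. So for fixed $r(\bff)$ the integers $-\chi(\bff,\bg)$ are distinct, and they are at least $20j$ by (\ref{codimension}). The sum of $q^{\chi(\bff,\bg)}$ over all such $\bff$ is at most
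\[
4\sum_{j \geq 1}2^{-20j} < 5 \cdot 2^{-20}.
\]

Now suppose $r(\bff) = r(\bg)$. Then $\chi(\bff,\bg) = -y/4$. The numbers $r(\bff)\Delta(\bff)$ differ by integers and lie between $0$ and $r\Delta(\bv) \leq r + \eps$. Since $(r-1)(\eps-1) \geq 2$, there are at most $r + \eps + 1 \leq r\eps < y/2$ such characters. As $y \geq 80$, they contribute at most
\[
\frac{y}{2}\,2^{-y/4} \leq 40 \cdot 2^{-20}.
\]
By (\ref{step one}), the bundle $\cE$ fails to be $k$-stable for at most $\frac{45}{128}Q < \frac{3}{8}Q$ pairs.

\medskip
\noindent\textbf{Step 3) Pairs for which $\cE$ is $k$-stable but not stable.}
Choose a stable saturated subsheaf of $\cE_{\bar{k}}$ of slope $\mu$. The sum of its Galois conjugates has slope $\mu$ and is defined over $k$, so it has rank $r$. A maximal direct sum of conjugates is then a locally free subsheaf with the same rank and $c_1$ as $\cE_{\bar{k}}$, so it equals $\cE_{\bar{k}}$. The finite division ring $\End \cE$ is a field $K = \FF_{q^m}$. Since $\End \cE_{\bar{k}} = K \otimes_k \bar{k}$, there are exactly $m \geq 2$ summands, and they are defined over $K$. Thus $\cE$ is the restriction of scalars of a stable bundle $\cE_1$ over $K$ of character $\bu = \bv/m$, and $\cE_K = \cE_1 \oplus \cF$ for some $\cF$.

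Applying Lemma \ref{extension lemma} over $K$ to $\cF$, we get an extension
\[
0 \to \cS_K \to \cE_1 \to \cT_1 \to 0
\]
with $\cT_1 = \cT_K/\cF$ stable. Its class $\xi_1$ is nonzero because $\cE_1$ is stable. The map $\cS \to \cE$ is adjoint to $\cS_K \to \cE_1$, so $\cT_1$ and the line $K\xi_1$ determine $\cT$ and the line $k\xi$. By Lemma \ref{point count} over $K$ and (\ref{vanishing}), the number of pairs with a given $m$ is at most
\[
\frac{q-1}{q^m-1}\,\kappa^3 q^{\,m(1 - \chi(\bu-\bs,\bu))} \leq \kappa^3 q^{\,1 - \chi(\bu - \bs,\bv)} = \kappa^3 q^{-(1-1/m)y}\,Q.
\]
There are fewer than $y$ values of $m$, so this step accounts for at most $42\,y\,2^{-y/2}Q < Q/8$ pairs.

\medskip
Since $\frac{3}{8} + \frac{1}{8} = \frac{1}{2}$, some pair defines a stable bundle.
\end{proof}

\section{The existence theorem}
\label{existence}

In this section, $\bv$ is a character with $r \geq 3$ and $\eps(\bv) > 0$, and $U \subset V_0 \subset V$ are as in Section \ref{families}. We show that the complement of $U$ has codimension at least $2$, and then we choose a point of $V$ that is suitable at all primes.

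\subsection{The locus of bundles that are not stable}

Here we work over $\CC$. For Gieseker stability, a codimension estimate of this type is \cite[Lemma 18.3.1]{LP}. We give the proof for slope stability.

\begin{lemma}
\label{two step}
Let $\cE$ be a bundle of character $\bv$ that is not stable, with $\mu_{\max}(\cE) - \mu_{\min}(\cE) \leq 2$. Then there is an exact sequence $0 \to \cF \to \cE \to \cG \to 0$ such that
\[
\chi(\cF,\cG) \leq -2 \qquad \text{and} \qquad \Ext^2(\cG,\cE) = \Ext^2(\cF,\cF) = 0.
\]
\end{lemma}

\begin{proof}
Refine the Harder--Narasimhan filtration to one with stable factors $\cF_1,\ldots,\cF_l$, where $l \geq 2$. Let $r_i$ be their ranks and $\mu_1 \geq \cdots \geq \mu_l$ their slopes. We will take $\cF = \cF_1$ or $\cG = \cF_l$. In both cases the $\Ext^2$ groups vanish by Serre duality, since $\mu_1 - \mu_l < 3$.

If $\cF_1$ is exceptional, then $\chi(\cF_1,\cE) < 0$ because $\Delta(\bv) > \delta(\mu(\bv))$. Thus $\chi(\cF_1,\cE/\cF_1) = \chi(\cF_1,\cE) - 1 \leq -2$. If $\cF_l$ is exceptional, then $\chi(\cE,\cF_l) < 0$, and we can take $\cG = \cF_l$.

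Assume neither is exceptional, and let $j \geq 2$. If $\cF_j$ is exceptional, then $\chi(\cF_1,\cF_j) \leq 0$ because $\Delta(\cF_1) \geq \delta(\mu_1)$. For the other factors, $n_i = -\chi(\cF_i,\cF_i)$ is a positive integer, and
\[
-\chi(\cF_1,\cF_j) = r_1r_j\big(1 - P(\mu_j - \mu_1)\big) + \frac{1}{2}\left(n_1\frac{r_j}{r_1} + n_j\frac{r_1}{r_j}\right) \geq 1.
\]
Equality requires $\mu_j = \mu_1$ and $n_1 = n_j = 1$.

Suppose $\chi(\cF_1,\cE/\cF_1) \geq -1$. Then $\cF_2,\ldots,\cF_{l-1}$ are exceptional, all the slopes are equal, and $n_1 = n_l = 1$. Exceptional bundles have negative excess, so $\eps(\cF_i) > 0$ for $i = 1$ or $i = l$. Lemma \ref{numerics} (b) gives $r_i\,\eps(\cF_i) \geq 1$, and then $n_i > 2$ by (\ref{self pairing}). This is a contradiction.
\end{proof}

\begin{prop}
\label{codimension two}
The complement of $U_{\CC}$ in $V_{\CC}$ has codimension at least $2$.
\end{prop}

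\begin{proof}
By Proposition \ref{Gaeta}, we may work in $V_0$. Fix a line $\ell$. For a prioritary bundle, the map $\Ext^1(\cE,\cE) \to \Ext^1(\cE|_\ell,\cE|_\ell)$ is surjective, so the restrictions to $\ell$ form a complete family. Each splitting type therefore occurs in codimension $\ext^1(\cE|_\ell,\cE|_\ell)$. This is at least $2$ if two summands have degrees differing by $3$ or more. So it is enough to work in the open set $V_1 \subset V_0$ where the degrees differ by at most $2$. On $V_1$ we have $\mu_{\max} - \mu_{\min} \leq 2$.

Let $D$ be an irreducible component of $V_1 \setminus U$. For each point of $D$, choose a quotient as in Lemma \ref{two step}. These quotients lie in countably many relative Quot schemes over $V_1$. Hence one of these schemes contains an irreducible subvariety $Y$ that dominates $D$ and in which the chosen quotients are dense. By generic smoothness, there is a chosen quotient $\cE \to \cG$, lying over a point $\phi \in D$, at which the tangent space of $Y$ surjects onto $T_\phi D$. By the description of the tangent space of the Quot scheme (\cite[Proposition 2.2.7]{HL}), the space $T_\phi D$ lies in the kernel of the composite
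\[
T_\phi V \to \Ext^1(\cE,\cE) \to \Ext^1(\cF,\cE) \to \Ext^1(\cF,\cG).
\]
The first map is surjective by completeness, and the other two are surjective by the vanishing in Lemma \ref{two step}. Thus $D$ has codimension at least $\ext^1(\cF,\cG) \geq -\chi(\cF,\cG) \geq 2$.
\end{proof}

\subsection{From finite fields to the integers}

The next lemma is strong approximation for an affine space with a subset of codimension two removed (\cite{CaoXu}, \cite[Lemma 1.1]{Wei}). We include the short proof.

\begin{lemma}
\label{approximation}
Let $\Sigma$ be a nonempty finite set of primes such that $U(\FF_p) \neq \emptyset$ for all $p \notin \Sigma$. Let $R$ be obtained from $\ZZ$ by inverting the primes in $\Sigma$. Then $U(R)$ is dense in $\prod_{p \in \Sigma}U(\QQ_p)$.
\end{lemma}

\begin{proof}
Put $Z = V \setminus U$, and let $\Omega \subset \prod_{p \in \Sigma}U(\QQ_p)$ be open and nonempty. Choose $\phi \in V(R)$ lying in $\Omega$. Let $\Sigma_1$ be the finite set of primes outside $\Sigma$ at which $\phi$ reduces into $Z$.

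Choose $\psi \in V(\ZZ)$ such that $\phi + \psi$ reduces into $U$ at every $p \in \Sigma_1$, and such that the line $\tau \mapsto \phi + \tau\psi$ misses $Z_{\QQ}$. This is possible because the first condition holds on a congruence class, which is Zariski dense, and the second holds for general $\psi$ by Proposition \ref{codimension two}. Over $R$, the line then meets $Z$ only above a finite set of primes $\Sigma_2 \supset \Sigma_1$.

Choose an integer $\tau$ that is $1$ modulo the primes in $\Sigma_1$, is $0$ modulo the other primes in $\Sigma_2$, and is divisible by high powers of the primes in $\Sigma$. Then $\phi + \tau\psi$ belongs to $U(R)$ and lies in $\Omega$.
\end{proof}

\begin{theorem}
\label{local-global}
Let $\bv$ be a character with $r \geq 3$ and $\eps(\bv) > 0$. If $\bv$ is realized over $\FF_p$ for every prime $p$, then $\bv$ is realized over $\ZZ$.
\end{theorem}

\begin{proof}
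Write $M^\circ = M^\circ(\bv)$, and let $f : U \to M^\circ$ send a map to its cokernel. Over $\QQ$, the morphism $f$ is smooth by Proposition \ref{Gaeta}, and $M^\circ$ is geometrically irreducible. So the image of $f_{\QQ}$ is a dense open set $W \subset M^\circ_{\QQ}$.

For each prime $p$, let $\Omega_p$ be the set of $\phi \in U(\QQ_p)$ with $f(\phi) \in M^\circ(\ZZ_p)$. It is open, and we claim it is nonempty. By hypothesis and smoothness over $\ZZ$, the set $M^\circ(\ZZ_p)$ is a nonempty open subset of the $p$-adic manifold $M^\circ(\QQ_p)$, so it meets $W$. Thus some point of $M^\circ(\ZZ_p)$ has a generic fiber $\cE$ that becomes a cokernel of a map $\cA \to \cB$ over $\overline{\QQ}_p$.

Since $\Ext^1(\cA,\cA) = 0$, the surjections $\cB \to \cE$ with kernel geometrically isomorphic to $\cA$ form an open subset of the affine space $\Hom(\cB,\cE)$. This subset is nonempty, so it has a $\QQ_p$-point. The kernel $\cA'$ of that surjection is isomorphic to $\cA$ over $\QQ_p$, because the isomorphisms form a nonempty open subset of $\Hom(\cA,\cA')$. This proves the claim.

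Since $U_{\QQ}$ is nonempty, we have $U(\FF_p) \neq \emptyset$ for all large $p$. Choose $\Sigma$ as in Lemma \ref{approximation}, and choose $\phi \in U(R)$ lying in $\Omega_p$ for all $p \in \Sigma$. Then $f(\phi)$ is an $R$-point of $M^\circ$ that is integral at the primes in $\Sigma$, so it is a $\ZZ$-point.
\end{proof}

\begin{theorem}
\label{general}
Let $\bv$ be a character of rank $r \geq 2$ whose slope has denominator $r_0$. If $\eps(\bv) \geq 1 + 18/r_0$, then $\bv$ is realized over $\ZZ$.
\end{theorem}

\begin{proof}
If $r_0 = r$ or $r_0 = 1$, this follows from Theorem \ref{coprime} or Theorem \ref{integer slope}. Otherwise $r \geq 4$, and we combine Theorems \ref{finite fields} and \ref{local-global}.
\end{proof}

\begin{thebibliography}{CHW17}

\bibitem[Bar77]{Barth} W. Barth, \emph{Moduli of vector bundles on the projective plane}, Invent. Math. 42 (1977), 63--91.

\bibitem[BMP26]{BMP} F. Bernasconi, G. Martin, and Zs. Patakfalvi, \emph{On surfaces with smooth projective models over $\ZZ$}, arXiv:2601.13277.

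\bibitem[CX18]{CaoXu} Y. Cao and F. Xu, \emph{Strong approximation with Brauer--Manin obstruction for toric varieties}, Ann. Inst. Fourier 68 (2018), 1879--1908.

\bibitem[CH16]{CH} I. Coskun and J. Huizenga, \emph{The ample cone of moduli spaces of sheaves on the plane}, Algebr. Geom. 3 (2016), 106--136.

\bibitem[CHW17]{CHW} I. Coskun, J. Huizenga, and M. Woolf, \emph{The effective cone of the moduli space of sheaves on the plane}, J. Eur. Math. Soc. 19 (2017), 1421--1467.

\bibitem[DM00]{DM} C. Dionisi and M. Maggesi, \emph{Minimal resolution of general stable vector bundles on $\PP^2$}, arXiv:math/0002169.

\bibitem[Don84]{Donaldson} S. K. Donaldson, \emph{Instantons and geometric invariant theory}, Comm. Math. Phys. 93 (1984), 453--460.

\bibitem[Dr\'e87]{Drezet} J.-M. Dr\'ezet, \emph{Fibr\'es exceptionnels et vari\'et\'es de modules de faisceaux semi-stables sur $\PP_2(\CC)$}, J. Reine Angew. Math. 380 (1987), 14--58.

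\bibitem[DLP85]{DLP} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 193--243.

\bibitem[ES93]{ES} G. Ellingsrud and S. A. Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. 441 (1993), 33--44.

\bibitem[Han78]{Hanna} C. C. Hanna, \emph{Subbundles of vector bundles on the projective line}, J. Algebra 52 (1978), 322--327.

\bibitem[HiL93]{HirschowitzLaszlo} A. Hirschowitz and Y. Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan projectif}, Math. Ann. 297 (1993), 85--102.

\bibitem[HuL10]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Lan04]{Langer} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004), 571--586.

\bibitem[LP97]{LP} J. Le Potier, \emph{Lectures on vector bundles}, Cambridge University Press, 1997.

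\bibitem[LZ19]{LZ} D. Levine and S. Zhang, \emph{Brill--Noether and existence of semistable sheaves for del Pezzo surfaces}, arXiv preprint, 2019.

\bibitem[Mar07]{Markman} E. Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. 208 (2007), 622--646.

\bibitem[Mar78]{Maruyama} M. Maruyama, \emph{Moduli of stable sheaves, II}, J. Math. Kyoto Univ. 18 (1978), 557--614.

\bibitem[Moz13]{Mozgovoy} S. Mozgovoy, \emph{Invariants of moduli spaces of stable sheaves on ruled surfaces}, arXiv:1302.4134.

\bibitem[Smi18]{Smirnov} A. L. Smirnov, \emph{Vector bundles on $\PP^1_{\ZZ}$ with simple jumps}, J. Math. Sci. (N.Y.) 232 (2018), 721--731.

\bibitem[Wal98]{Walter} C. Walter, \emph{Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, Algebraic geometry (Catania, 1993/Barcelona, 1994), Lecture Notes in Pure and Appl. Math. 200, Dekker, 1998, 201--211.

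\bibitem[Wei14]{Wei} D. Wei, \emph{Strong approximation for a toric variety}, arXiv:1403.1035.

\bibitem[Yos94]{YoshiokaBetti} K. Yoshioka, \emph{The Betti numbers of the moduli space of stable sheaves of rank 2 on $\PP^2$}, J. Reine Angew. Math. 453 (1994), 193--220.

\bibitem[Yos99]{YoshiokaK3} K. Yoshioka, \emph{Some examples of Mukai's reflections on K3 surfaces}, J. Reine Angew. Math. 515 (1999), 97--123.

\end{thebibliography}

\end{document}
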